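\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{enumitem}
\usepackage[authoryear,round]{natbib}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\cS}{\mathcal S}
\newcommand{\one}{\mathbf 1}
\newcommand{\be}{\mathbf e}
\newcommand{\eps}{\varepsilon}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Imm}{\operatorname{Imm}}
\newcommand{\statusfalse}{\textsc{False}}
\newcommand{\statusproved}{\textsc{Proved}}

\title{The exact range of the Borcea--Br\"and\'en problems\\ on symmetric stable polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

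\begin{document}

\begin{abstract}
Borcea and Br\"and\'en asked whether a symmetric homogeneous real stable polynomial must be a mixed determinant, be Schur positive, and obey analogs of the immanant inequalities of Schur and Lieb. Sra refuted all four statements with quintics in five variables. We decide each of them for every degree $d$ and every number of variables $d\le n\le\infty$. For example, Schur positivity holds exactly when $d\le3$, or $d=4$ and $n\ge8$. A single quintic, stable in every number of variables, refutes all four statements at once. In the positive direction, we prove the analog of Schur's inequality in every degree for all partitions with at most three rows, and three is best possible.
\end{abstract}
\maketitle

\section{Introduction}

\noindent Every positive semidefinite matrix gives rise to a symmetric real stable polynomial whose Schur coefficients are the immanants of the matrix. Problems~35--38 of the AIM list \citep{AIM}, posed by Borcea and Br\"and\'en, ask which features of this example follow from symmetry and stability alone. \citet{Sra2026a} answered all four negatively, using three explicit polynomials of degree five in five variables that were found with GPT. These examples are reproduced in \citet[Appendix~C]{Sra2026b}, and we know of no stronger results on the problems.

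\vskip5pt
\noindent\textbf{\emph{What the counterexamples leave open.}} They do not locate the first degree of failure, and they say nothing about where the statements are true. They also leave room for a natural repair. The polynomial attached to a matrix is stable in \emph{every} number of variables, so one could add this as a hypothesis. The repaired Problem~38 would still imply Lieb's permanental dominance conjecture for immanants; see \citet{Wanless2022} for a survey of that conjecture and \citet{Li2026} for recent progress. We settle these questions by finding the exact range of validity of each problem, with and without the repair. No proof relies on a computer.

\vskip5pt
\noindent\textbf{\emph{Related work.}} \citet{BLS2023} characterize the symmetric hyperbolic cubics and the hook-shaped symmetric hyperbolic quartics by restricting them to a line through a coordinate vector. We use the same restriction, and the cubic test in Lemma~\ref{lem:cubic} is theirs up to a change of coordinates. \citet{ChinQin2025} study symmetric functions that have the weaker Lorentzian property in every number of variables. Other classical ingredients are credited where they appear.

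\section{Summary of the thresholds and witnesses}

Let $\HH$ be the open upper half-plane. A real polynomial in $n$ variables is \emph{stable} if it has no zero in $\HH^n$. Let $\cS_{d,n}$ be the set of symmetric stable forms of degree $d$ in $n$ variables with nonnegative coefficients. Let $\cS_{d,\infty}$ be the set of symmetric functions of degree $d$ whose restriction to $n$ variables lies in $\cS_{d,n}$ for every $n\ge d$.

For $p\in\cS_{d,n}$ we write $p=\sum_\lambda a_\lambda s_\lambda$, the sum being over partitions of $d$ with at most $n$ rows. We write $\pi_k=\sum_ix_i^k$ for the power sums and $f^\lambda$ for the number of standard tableaux of shape $\lambda$, so that $\pi_1^d=\sum_\lambda f^\lambda s_\lambda$. For a $d\times d$ Hermitian matrix $A\succeq0$, the mixed determinant is
\[
\eta_A:=\eta(x_1A,\ldots,x_nA)=\sum_{S_1\sqcup\cdots\sqcup S_n=[d]}\ \prod_{i=1}^nx_i^{|S_i|}\det A[S_i]=\sum_\lambda\Imm_{\lambda'}(A)\,s_\lambda .
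\]
It is zero or lies in $\cS_{d,\infty}$ \citep{BB2008}. The four problems ask whether the following hold for every $p\in\cS_{d,n}$:
\begin{enumerate}[label=(P\arabic*),start=35,leftmargin=4em]
\item $p=\eta_A$ for some $A\succeq0$;
\item $a_\lambda\ge0$ for all $\lambda$;
\item $a_\lambda\ge f^\lambda a_{(d)}$ for all $\lambda$;
\item $a_\lambda\le f^\lambda a_{(1^d)}$ for all $\lambda$.
\end{enumerate}
The last three are posed for $d\le n$.

\begin{theorem}[Exact range]\label{thm:main}
Let $d\ge1$ and $1\le n\le\infty$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For $n\ge d$, each of \textup{(P36)} and \textup{(P37)} holds on $\cS_{d,n}$ if and only if $d\le3$, or $d=4$ and $n\ge8$.
\item For $n\ge d$, \textup{(P38)} holds on $\cS_{d,n}$ if and only if $d\le2$, or $d=3$ and $n\ge6$, or $(d,n)=(4,\infty)$.
\item \textup{(P35)} holds on $\cS_{d,n}$ if and only if $d\le2$, or $n\le2$, or $(d,n)=(3,\infty)$.
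\item For all $d$ and $n$, every $p\in\cS_{d,n}$ satisfies $a_\lambda\ge f^\lambda a_{(d)}\ge0$ whenever $\lambda$ has at most three rows. Consequently, \textup{(P36)} and \textup{(P37)} hold in all degrees if and only if $n\le3$.
\end{enumerate}
\end{theorem}

The counterexamples are the following symmetric functions and their multiples by powers of $\pi_1$:
\begin{align}
C_n&=3(n-2)\,s_{(2,1)}+2(n-3)\,s_{(1^3)},\label{eq:C}\\
Q_n&=(n-2)\,s_{(2,2)}+(3n-8)\,s_{(2,1,1)}+(n-8)\,s_{(1^4)},\qquad Q_\infty=\pi_1^4-2\pi_2\pi_1^2+\pi_4,\label{eq:Q}\\
\Phi&=53\,s_{(2,2,1)}+94\,s_{(2,1,1,1)}-s_{(1^5)}.\label{eq:Phi}
\end{align}
Table~\ref{tab:ledger} shows where each is used. Parts (a) and (d) of Theorem~\ref{thm:main} are proved in Section~\ref{sec:36}, part (b) in Section~\ref{sec:38}, and part (c) in Section~\ref{sec:35}.

\begin{table}[ht]
\caption{The answers for $d\le n\le\infty$.}\label{tab:ledger}
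\begin{tabular}{lllll}
\toprule
Degree & Problems 36, 37 & Problem 38 & Problem 35 & Witness\\
\midrule
$d\le2$ & true & true & true & \\
$d=3$ & true & true iff $n\ge6$ & true iff $n=\infty$ & $C_n\in\cS_{3,n}$\\
$d=4$ & true iff $n\ge8$ & true iff $n=\infty$ & false & $Q_n\in\cS_{4,n}$\\
$d\ge5$ & false & false & false & $\pi_1^{d-5}\Phi\in\cS_{d,\infty}$\\
\bottomrule
\end{tabular}
\end{table}

\section{Stability in centered coordinates}

We use three standard facts. Here $\be_i$ is a coordinate vector and $\one=(1,\ldots,1)$.
\begin{enumerate}[label=(F\arabic*),leftmargin=3em]
\item Products, partial derivatives, real specializations and limits of stable polynomials of bounded degree are stable or zero \citep{Wagner2011}. The nonzero coefficients of a stable form have a common sign \citep[Theorem~6.1]{COSW2004}.
\item Let $h$ be a real form of degree $d$, and let $v\in\R^n_{\ge0}$ satisfy $h(v)>0$. Then $h$ is stable if and only if $s\mapsto h(x+sv)$ is real-rooted for every real $x$ and has no positive root for $x=\be_1,\ldots,\be_n$. In that case $h^{1/d}$ is concave on $\R^n_{\ge0}$ \citep{Garding1959}.
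\item If $h$ is a stable form and $x$ is real, the order of vanishing of $h(x+sv)$ at $s=0$ is the same for all $v\in\R^n_{\ge0}$ with $h(v)>0$ \citep[Proposition~22]{Renegar2006}.
\end{enumerate}
Setting variables to zero does not change the surviving $a_\lambda$. So if one of (P36)--(P38) holds on $\cS_{d,n}$ with $n\ge d$, it holds for all larger $n$, including $\infty$.

Schur expansions are computed from the rule $[s_\lambda]\pi_\mu=\chi^\lambda(\mu)$. In particular, $a_{(d)}$ and $a_{(1^d)}$ are the values of $p$ under the ring homomorphisms $\pi_k\mapsto1$ and $\pi_k\mapsto(-1)^{k-1}$.

For $3\le n<\infty$ define
\begin{gather*}
u_2=\frac{n\pi_2-\pi_1^2}{n-1},\qquad u_3=\frac{n^2\pi_3-3n\pi_2\pi_1+2\pi_1^3}{(n-1)(n-2)},\\
u_4=\frac{n^3\pi_4-4n^2\pi_3\pi_1-n^2\pi_2^2+8n\pi_2\pi_1^2-4\pi_1^4}{(n-1)(n-2)^2}.
\end{gather*}
With $y_i=x_i-\pi_1/n$, these are the positive multiples of $\sum y_i^2$, $\sum y_i^3$ and $n\sum y_i^4-(\sum y_i^2)^2$ that equal $1$ at $\be_1$. For $n=\infty$ put $u_k=\pi_k$ for all $k\ge2$.

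If $n=\infty$ or $d\le4$, a symmetric form of degree $d$ can be written as $p=F(\pi_1,u_2,u_3,\ldots)$ with $F$ weighted homogeneous. We call the first argument of $F$ by the name $t$, and we call
\[
P(t):=F(t,1,1,\ldots)
\]
the \emph{profile} of $p$. It has no $t^{d-1}$ term.

\begin{lemma}[Stability test]\label{lem:test}
In this setting, $p\in\cS_{d,n}$ if and only if the coefficient of $t^d$ in $F$ is positive, $F(t,u_2(x),u_3(x),\ldots)$ is real-rooted in $t$ for every real $x$ with finitely many nonzero entries, and $P$ has no root greater than $1$. Moreover, for $p\in\cS_{d,\infty}$ the form
\[
\widetilde p(x_0,x):=F(x_0+\pi_1(x),\pi_2(x),\pi_3(x),\ldots)
\]
is stable in any finite number of variables.
\end{lemma}
\begin{proof}
For finite $n$ we have $p(x+s\one/n)=F(\pi_1(x)+s,u_2(x),\ldots)$, which equals $P(1+s)$ at $x=\be_i$. So the claim is (F2) with $v=\one/n$.

Let $n=\infty$. By (F2) with $v=\be_0$, the three conditions imply that $\widetilde p$ is stable with nonnegative coefficients, and setting $x_0=0$ gives $p\in\cS_{d,\infty}$. Conversely, let $p\in\cS_{d,\infty}$. Then $\widetilde p$ is the limit of $p(x_0/N,\ldots,x_0/N,x)$, with $N$ copies of $x_0/N$, so it is stable. By symmetry and concavity, the value of $p$ at $N\ge d$ copies of $1/N$ is at least its value at $d$ copies of $1/d$, which is positive. Hence $\widetilde p(\be_0)>0$, and (F2) gives the three conditions.
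\end{proof}

From now on we scale $F$ to be monic in $t$ when convenient. The next lemma uses a classical smoothing argument \citep[cf.][]{Hoeffding1956}.

\begin{lemma}[Extreme profiles]\label{lem:vertices}
Let $P$ be monic of degree $d$, with real roots that are at most $1$ and sum to zero. Then $P$ lies in the convex hull of the polynomials $(t-1)^{d-k}(t-1+d/k)^k$, $1\le k\le d$.
\end{lemma}
\begin{proof}
Write $P=\prod_i(t-1+y_i)$, where $y_i\ge0$ and $\sum y_i=d$. An affine functional of $P$ is a symmetric multiaffine function of $y$. Choose a minimizer of this function on the simplex with the smallest support. If only $y_i$ and $y_j$ vary, with fixed sum, the function is affine in $y_iy_j$. Were $y_i$ and $y_j$ positive and distinct, it would have to be constant along this segment, and we could shrink the support. So the nonzero $y_i$ are equal. Thus every affine functional is minimized at one of the listed polynomials.
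\end{proof}

In degrees three and four we use the following notation, with $\mu=\gamma+\delta$, and Lemma~\ref{lem:vertices} places the coefficients of a stable form in the stated hull:
\begin{align}
F&=t^3-\alpha u_2t+\beta u_3,
&(\alpha,\beta)&\in\operatorname{conv}\{(3,2),(\tfrac34,-\tfrac14),0\};\label{eq:cubic}\\
F&=t^4-\alpha u_2t^2+\beta u_3t+\gamma u_2^2+\delta u_4,
&(\alpha,\beta,\mu)&\in\operatorname{conv}\{V_1,V_2,V_3,0\}.\label{eq:quartic}
\end{align}
Here $V_1=(6,8,-3)$, $V_2=(2,0,1)$ and $V_3=(\frac23,-\frac8{27},-\frac1{27})$. For a stable quartic we also have
\begin{equation}\label{eq:gamma}
\gamma\ge0\qquad\text{if $n$ is even or }n=\infty.
\end{equation}
Indeed, $t^4-\alpha t^2+\gamma$ must be real-rooted. For even $n$, take $x$ with half of its entries equal to $c$ and half equal to $-c$, so that $u_3=u_4=0$. For $n=\infty$, take $N$ entries equal to $N^{-1/2}$ and let $N\to\infty$.

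\begin{lemma}[The cubic witness]\label{lem:cubic}
For $3\le n<\infty$, we have $C_n\in\cS_{3,n}$ and $C_n\notin\cS_{3,\infty}$.
\end{lemma}
\begin{proof}
We have $u_3^2\le u_2^3$, which is the skewness bound of \citet{Wilkins1944}. To see it, note that on the set $\sum y_i=0$, $\sum y_i^2=1$, an extremum of $\sum y_i^3$ has only two distinct entries, by Lagrange multipliers. If they occur $k$ and $n-k$ times, then $(\sum y_i^3)^2=(n-2k)^2/(nk(n-k))$, and this is largest at $k=1$.

The cubic \eqref{eq:cubic} is real-rooted when $27\beta^2u_3^2\le4\alpha^3u_2^3$ and $\alpha\ge0$. It is therefore stable as soon as its profile has three real roots that are at most $1$. Now
\[
3C_n=(4n-9)\pi_1^3-3(n-3)\pi_2\pi_1-n\pi_3=\frac{4(n-1)(n-2)}n\Bigl(\pi_1^3-\tfrac34u_2\pi_1-\tfrac14u_3\Bigr).
\]
In $n$ variables the profile is a positive multiple of $(t-1)(t+\frac12)^2$, so $C_n\in\cS_{3,n}$. In infinitely many variables the profile of $3C_n$ is $(t-1)\bigl((4n-9)(t^2+t)+n\bigr)$. Its quadratic factor has discriminant $-9(4n-9)<0$.
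\end{proof}

\begin{lemma}[The quartic witness]\label{lem:quartic}
For $4\le n\le\infty$, we have $Q_n\in\cS_{4,n}$.
\end{lemma}
\begin{proof}
Take $F=t^4-2u_2t^2+u_4$. For $n=\infty$ this gives $Q_\infty$. For finite $n$,
\[
\frac{(n-1)(n-2)^2}{n^2}\,F(\pi_1,u)=(n-3)\pi_1^4-2(n-4)\pi_2\pi_1^2-4\pi_3\pi_1-\pi_2^2+n\pi_4=2Q_n .
\]
The profile is $(t^2-1)^2$, and the roots of $F$ satisfy $t^2=u_2\pm\sqrt{u_2^2-u_4}$. By Lemma~\ref{lem:test} it suffices to show $0\le u_4\le u_2^2$, which is clear for $n=\infty$.

For finite $n$, the lower bound is Cauchy--Schwarz. The upper bound is the sharp bound on sample kurtosis \citep{Dalen1987}, and it follows from the identity
\[
u_2^2-u_4=\frac{2n^2}{(n-1)^2(n-2)^2}\sum(x_i-x_j)^2(x_k-x_l)^2,
\]
summed over unordered pairs of disjoint $2$-subsets. Both sides are symmetric quartics invariant under translation by $\one$, so they lie in the span of $u_2^2$ and $u_4$. Both vanish at $\be_1$, and both equal $2n^2(n-3)/((n-1)^2(n-2))$ at $\be_1-\be_2$.
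\end{proof}

\section{Problems 36 and 37: Schur positivity and the lower endpoint}\label{sec:36}

We begin with the cases in which the two statements are true, and then turn to the counterexamples.

\subsection{The lower endpoint follows from Schur positivity}

\begin{lemma}[Removing the leading term]\label{lem:peel}
Let $n<\infty$. Every $p\in\cS_{d,n}$ can be written as
\[
p=a_{(d)}\pi_1^d+\sum_{k=2}^d\pi_1^{d-k}h_k,\qquad h_k\in\cS_{k,n}\cup\{0\}.
\]
Hence, if \textup{(P36)} holds on $\cS_{k,n}$ for all $k\le d$, then \textup{(P37)} holds on $\cS_{d,n}$.
\end{lemma}
\begin{proof}
Put $a=a_{(d)}=p(\be_1)$. We may assume $d\ge2$ and $a>0$. Let $g=\sum_i\partial_ip$ and $b=g(\be_1)\ge da>0$. For $x\in\HH^n$, all zeros of $s\mapsto p(x+s\one)$ lie in the open lower half-plane, so $\im(g/p)<0$ at $x$. Thus $g\in\cS_{d-1,n}$, and $\varphi=p/g$ maps $\HH^n$ into $\HH$.

If all variables except $x_i$ are fixed, then $\varphi/x_i\to a/b$ as $x_i\to\infty$. By the Nevanlinna representation, a holomorphic function $\phi$ on $\HH$ with $\im\phi\ge0$ and $\phi(\zeta)/\zeta\to\kappa$ at infinity satisfies $\im\phi(\zeta)\ge\kappa\im\zeta$. We may therefore subtract $(a/b)x_1,\ldots,(a/b)x_n$ one at a time and keep the imaginary part nonnegative. So $\psi=\varphi-(a/b)\pi_1$ satisfies $\im\psi\ge0$ on $\HH^n$.

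By the open mapping theorem and homogeneity, either $\psi=0$ or $\im\psi>0$ throughout. In the second case $h_d:=g\psi=p-(a/b)\pi_1g$ is stable. Evaluating $\psi$ at $\sqrt{-1}\,\one$ gives $h_d(\one)>0$, so $h_d\in\cS_{d,n}$. The form $(a/b)g\in\cS_{d-1,n}$ takes the value $a$ at $\be_1$, and the decomposition follows by induction on $d$. The last claim holds because multiplication by $\pi_1$ preserves Schur positivity.
\end{proof}

\subsection{Three rows, in every degree}

Call the forms
\begin{equation}\label{eq:factors}
x+y\qquad\text{and}\qquad(x+y)^2+\theta xy\quad(\theta\ge0)
\end{equation}
\emph{basic}. The negative zeros of a palindromic polynomial are invariant under inversion, so they contribute a product of basic factors. In particular, every member of $\cS_{d,2}$ is a positive multiple of a power of $xy$ times a product of basic forms. Expanding the product shows that (P37) holds for $n=2$.

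Write a symmetric binary form of degree $D$ as $R=\sum_kr_ks_{(D-k,k)}$, with $r_k=0$ unless $0\le2k\le D$. Say that $R$ \emph{crosses once} if there is an index $k_0\ge1$ such that $r_k>0$ for $0\le k<k_0$ and $r_k\le0$ for $k\ge k_0$. The next lemma is a case of the variation-diminishing principle \citep{Karlin1968}.

\begin{lemma}\label{lem:cross}
If $R$ crosses once, then so does its product with any basic form.
\end{lemma}
\begin{proof}
By Pieri's rule, $(x+y)R$ has coefficients $r_k+r_{k-1}$ for $2k\le D+1$, and $0$ beyond. These are positive for $k<k_0$ and nonpositive for $k>k_0$. So $(x+y)R$ crosses once, at an index $k_1\in\{k_0,k_0+1\}$.

For the same reason, the coefficients of $(x+y)^2R$ are positive for $k<k_1$ and nonpositive for $k>k_1$. The coefficients $r_{k-1}$ of $xyR$ are nonnegative for $k<k_1$ and nonpositive for $k>k_1$. Hence $(x+y)^2R+\theta xyR$ crosses once.
\end{proof}

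\begin{theorem}[\statusproved: three rows]\label{thm:three}
If $p\in\cS_{d,n}$ and $\lambda$ has at most three rows, then $a_\lambda\ge f^\lambda a_{(d)}\ge0$.
\end{theorem}
\begin{proof}
The cases $n\le2$ are known from the above. By restriction and Lemma~\ref{lem:peel}, it suffices to show that every $p(x,y,z)\in\cS_{d,3}$ is Schur positive. Replace each variable by itself plus $\eps(x+y+z)$ and let $\eps\downarrow0$ at the end; thus we may assume that all monomial coefficients are positive. The binary case then gives $a_\lambda>0$ whenever $\lambda_3=0$.

Fix $\lambda=(\lambda_1,\lambda_2,c)$ with $c\ge1$. Write $p=\sum_jz^jp_j(x,y)$, with $p_{-1}=0$, and put $m=d-c+1$. Consider the symmetric binary form of degree $m+1$
\[
R:=-[z^c]\,(x-z)(y-z)\,p=(x+y)p_{c-1}-xy\,p_c-p_{c-2}.
\]

\emph{Step 1: three coefficients of $R$.} Let $N(i,j,k)$ be the coefficient of $x^iy^jz^k$ in $(x-y)(x-z)(y-z)p$. It is antisymmetric in $(i,j,k)$, and $N(\nu_1+2,\nu_2+1,\nu_3)=a_\nu$ for every partition $\nu$. For $0\le2k\le m+1$, the Schur coefficients of $R$ are
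\[
r_k=[x^{m+2-k}y^k]\,(x-y)R=-N(m+2-k,k,c).
\]
Since $2c<2(\lambda_2+1)\le m+1$, we obtain
\begin{equation}\label{eq:three-coefs}
r_0=a_{(m,c-1)}>0,\qquad r_c=0,\qquad r_{\lambda_2+1}=-a_\lambda .
\end{equation}

\emph{Step 2: all but at most two zeros of $R(x,1)$ are negative.} Put $q_j(x)=p_j(x,1)$. By (F1) and the positivity of the coefficients, $q_j$ has $d-j$ negative zeros for $0\le j\le d$. As $g=\partial_z^jp$ is stable, we have $\im(\partial_zg/g)\le0$ on $\HH^3$. Letting $y\to1$ and $z\to0$ gives $\im(q_{j+1}/q_j)\le0$ on $\HH$.

It follows that $q_c/q_{c-1}$ has only simple poles, with positive residues, and that $q_{c-2}/q_{c-1}$ has only simple poles, with negative residues. All these poles are negative numbers. Hence every pole of
\[
\frac{R(x,1)}{q_{c-1}(x)}=x+1-x\,\frac{q_c(x)}{q_{c-1}(x)}-\frac{q_{c-2}(x)}{q_{c-1}(x)}
\]
is simple and has a positive residue. Suppose there are $\ell$ poles. The other $m-\ell$ zeros of $q_{c-1}$, counted with multiplicity, cancel against zeros of $R(x,1)$. The reduced fraction has a further zero between any two consecutive poles. So $R(x,1)$ has at least $m-1$ negative zeros.

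\emph{Step 3: conclusion.} The polynomial $R(x,1)$ is palindromic of degree $m+1$, with leading coefficient $r_0>0$. By Step~2, $R$ is a product of basic forms and one symmetric form of degree at most two with positive leading coefficient. The latter has at most two Schur coefficients, the first of them positive, so it crosses once. By Lemma~\ref{lem:cross}, $R$ crosses once. Since $r_c=0$ and $\lambda_2+1>c$, we get $r_{\lambda_2+1}\le0$. By \eqref{eq:three-coefs}, this says $a_\lambda\ge0$.
\end{proof}

In particular, (P36) and (P37) hold whenever $d\le3$.

\subsection{Quartics: the threshold is eight variables}

\begin{theorem}[\statusproved{} for $n\ge8$, \statusfalse{} for $4\le n\le7$]\label{thm:eight}
For $n\ge4$, each of \textup{(P36)} and \textup{(P37)} holds on $\cS_{4,n}$ if and only if $n\ge8$.
\end{theorem}
\begin{proof}
For $4\le n\le7$, the form $Q_n\in\cS_{4,n}$ has $a_{(1^4)}=n-8<0=a_{(4)}$, so it violates both statements.

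For the converse it suffices to take $n=8$. By Theorem~\ref{thm:three} and Lemma~\ref{lem:peel}, we need only show $a_{(1^4)}\ge0$. The homomorphism $\pi_k\mapsto(-1)^{k-1}$ sends $(u_2,u_3,u_4)$ to $(-\frac97,\frac{15}7,-\frac{25}7)$. In the notation of \eqref{eq:quartic}, this gives
\[
a_{(1^4)}=\tfrac17\,(7+9\alpha+15\beta-25\mu)+\tfrac{256}{49}\,\gamma .
\]
At $V_1,V_2,V_3,0$ the bracket equals $256,\,0,\,\frac{256}{27},\,7$, respectively. It is therefore nonnegative, and $\gamma\ge0$ by \eqref{eq:gamma}.
\end{proof}

\subsection{A quintic that is stable in every number of variables}

Put
\begin{align*}
F_0&=4t^5-15\pi_2t^3+5\pi_3t^2+(5\pi_2^2+10\pi_4)\,t+5\pi_2\pi_3-14\pi_5,\\
F_1&=(\pi_2^2-\pi_4)\,t-2(\pi_2\pi_3-\pi_5).
\end{align*}
At $t=\pi_1$, the character table of the symmetric group on five letters gives
\[
F_0=40s_{(2,2,1)}+70s_{(2,1,1,1)},\qquad F_1=2s_{(2,2,1)}-4s_{(2,1,1,1)}+6s_{(1^5)}.
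\]
So $F:=F_0-\frac18F_1$ represents $\frac34\Phi$, with $\Phi$ as in \eqref{eq:Phi}.

\begin{theorem}[\statusfalse: all four statements, for $5\le d\le n\le\infty$]\label{thm:quintic}
For every $d\ge5$, the symmetric function $\pi_1^{d-5}\Phi$ lies in $\cS_{d,\infty}$ and has $a_{(d)}=0$ and $a_{(1^d)}=-1$. It violates each of \textup{(P35)--(P38)} in any number $n\ge d$ of variables.
\end{theorem}
\begin{proof}
The profile of $F$ is
\[
P(t)=4t^5-15t^3+5t^2+15t-9=(t-1)^3(2t+3)^2,
\]
and Lemma~\ref{lem:realrooted} in Appendix~\ref{app:quintic} shows that $F$ is real-rooted in $t$ for every real $x$. So $\Phi\in\cS_{5,\infty}$ by Lemma~\ref{lem:test}, and $\pi_1^{d-5}\Phi\in\cS_{d,\infty}$.

The two extreme Schur coefficients are multiplicative, which gives their stated values. Thus (P36) and (P37) fail at $\lambda=(1^d)$, and (P38) fails at $\lambda=(d)$. Finally, (P35) fails because the coefficient of $s_{(1^d)}$ in $\eta_A$ is the permanent of $A$, which is nonnegative.
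\end{proof}

Theorems~\ref{thm:three}, \ref{thm:eight} and~\ref{thm:quintic} prove parts (a) and (d) of Theorem~\ref{thm:main}. For the necessity of $n\le3$ in (d), use $Q_4$ when $n=4$ and $\Phi$ when $n\ge5$.

\begin{remark}[Scope]
The pairs with $4\le n<d$ lie outside Problems~36 and~37 as posed, and we do not classify them. Infinitely many of them fail for each $n\ge4$, since multiplication by $x_1\cdots x_n$ carries a negative Schur coefficient from degree $d$ to degree $d+n$.
\end{remark}

\section{Problem 38: Permanent-On-Top}\label{sec:38}

For $d\le2$, statement (P38) follows from Theorem~\ref{thm:three}. For $d\ge5$ it fails by Theorem~\ref{thm:quintic}. The next two theorems complete the proof of Theorem~\ref{thm:main}(b).

\begin{theorem}[\statusproved{} for $n\ge6$, \statusfalse{} for $3\le n\le5$]
For $n\ge3$, \textup{(P38)} holds on $\cS_{3,n}$ if and only if $n\ge6$.
\end{theorem}
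\begin{proof}
For the form $C_n\in\cS_{3,n}$ we have $2a_{(1^3)}-a_{(2,1)}=n-6$, which is negative for $n\le5$.

For the converse take $n=6$. Theorem~\ref{thm:three} gives $a_{(3)}\le a_{(1^3)}$. The functional $2a_{(1^3)}-a_{(2,1)}$ takes the values $0,-2,3$ on $\pi_1^3,\pi_2\pi_1,\pi_3$. In the notation of \eqref{eq:cubic}, we get
\[
2a_{(1^3)}-a_{(2,1)}=\tfrac{12}5(\alpha+3\beta).
\]
This is nonnegative at the three vertices in \eqref{eq:cubic}.
\end{proof}

\begin{theorem}[\statusproved{} for $n=\infty$, \statusfalse{} for finite $n$]
For $n\ge4$, \textup{(P38)} holds on $\cS_{4,n}$ if and only if $n=\infty$.
\end{theorem}
\begin{proof}
For finite $n$, the form $Q_n$ has $a_{(2,1,1)}=3n-8>3(n-8)=f^{(2,1,1)}a_{(1^4)}$.

Let $n=\infty$. In the notation of \eqref{eq:quartic}, the character table gives
\begin{gather*}
a_{(4)}=1-\alpha+\beta+\gamma+\delta,\qquad a_{(3,1)}=3-\alpha-\gamma-\delta,\qquad a_{(2,2)}=2-\beta+2\gamma,\\
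a_{(2,1,1)}=3+\alpha-\gamma+\delta,\qquad a_{(1^4)}=1+\alpha+\beta+\gamma-\delta.
\end{gather*}
The four margins are listed below, together with the values of their bracketed parts at the nonzero vertices:
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{c|l|ccc}
\lambda&f^\lambda a_{(1^4)}-a_\lambda&V_1&V_2&V_3\\ \hline
(4)&(2\alpha-2\mu)+2\gamma&18&2&38/27\\
(3,1)&(4\alpha+3\beta-2\mu)+6\gamma&54&6&50/27\\
(2,2)&(2\alpha+3\beta-2\mu)+2\gamma&42&2&14/27\\
(2,1,1)&(2\alpha+3\beta-4\mu)+8\gamma&48&0&16/27
\end{array}
\]
By \eqref{eq:quartic} and \eqref{eq:gamma}, every margin is nonnegative.
\end{proof}

\begin{remark}[Scope]
None of this refutes Lieb's conjecture, which concerns only the forms $\eta_A$. Theorem~\ref{thm:quintic} shows that, from degree five on, its inequalities are not consequences of stability in every number of variables.
\end{remark}

\section{Problem 35: mixed-determinant representation}\label{sec:35}

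Expanding the principal minors over permutations gives
\begin{equation}\label{eq:eta}
\eta_A=\sum_{\sigma}\sgn(\sigma)\Bigl(\prod_{i=1}^dA_{i\sigma(i)}\Bigr)\pi_{\operatorname{type}(\sigma)} ,
\end{equation}
where $\operatorname{type}(\sigma)$ is the cycle type. The two theorems of this section prove Theorem~\ref{thm:main}(c).

\begin{theorem}[\statusproved: the representable cases]
Statement \textup{(P35)} holds on $\cS_{d,n}$ if $d\le2$, if $n\le2$, or if $(d,n)=(3,\infty)$.
\end{theorem}
\begin{proof}
If $d=1$ or $n=1$, a diagonal matrix suffices. If $d=2$ and $n\ge2$, then $a_{(1,1)}\ge a_{(2)}\ge0$. So there is a real $2\times2$ matrix $A\succeq0$ with permanent $a_{(1,1)}$ and determinant $a_{(2)}$, and $p=\eta_A$. If $n=2$, then $p$ is a product of symmetric stable forms of degree at most two, and $\eta_{A\oplus B}=\eta_A\eta_B$.

Now let $p=\pi_1^3-\alpha\pi_2\pi_1+\beta\pi_3\in\cS_{3,\infty}$. Its profile is real-rooted, so we can write $\alpha=3r^2$ and $\beta=2r^3\cos\theta$ with $r\ge0$. Let $A$ be Hermitian with unit diagonal, $A_{12}=A_{23}=r$ and $A_{31}=re^{\sqrt{-1}\,\theta}$. Then $\eta_A=p$ by \eqref{eq:eta}. Also $\det(A+(t-1)I)=P(t)$, which has no root greater than $1$, so $A\succeq0$.
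\end{proof}

\begin{theorem}[\statusfalse: all remaining cases]
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item For $d\ge4$, the function $\pi_1^{d-4}Q_\infty\in\cS_{d,\infty}$ is not of the form $\eta_A$ with $A\succeq0$.
\item For $d\ge3$ and $3\le n<\infty$, the form $\pi_1^{d-3}C_n\in\cS_{d,n}$ is not of the form $\eta_A$ with $A\succeq0$.
\end{enumerate}
\end{theorem}
\begin{proof}
Suppose that $A\succeq0$ represents the given polynomial. Its diagonal is positive, as otherwise $\eta_A=0$. After a diagonal congruence, which multiplies $\eta_A$ by a positive constant, we may assume that the diagonal entries are $1$. Grouping \eqref{eq:eta} by the number $m$ of points moved gives
\[
\eta_A=\sum_m\pi_1^{d-m}Z_m,
\]
where $Z_m$ has degree $m$ and is a polynomial in $\pi_2,\pi_3,\ldots$. In particular,
\[
Z_4=\gamma\pi_2^2+\delta\pi_4,\qquad\gamma=\sum|A_{ij}|^2|A_{kl}|^2,
\]
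summed over unordered pairs of disjoint $2$-subsets. If $\sigma$ moves at least four points, then two of the $2$-subsets $\{i,\sigma(i)\}$ are disjoint. Therefore
\begin{equation}\label{eq:vanish}
\gamma=0\quad\Longrightarrow\quad Z_m=0\ \text{ for all }m\ge4.
\end{equation}
For $\pi_1^{d-4}Q_\infty$ we have $Z_4=\pi_4$, contradicting \eqref{eq:vanish}. This proves (i).

\emph{Proof of \textup{(ii)} for $n\ge4$.} We first show that $Z_m=0$ for $m\ge4$, which is vacuous if $d=3$. By Lemma~\ref{lem:test}, the form
\[
h(x_0,x)=\sum_m(x_0+\pi_1(x))^{d-m}Z_m(x),\qquad x=(x_1,\ldots,x_n),
\]
is stable. It is positive at $(1,0)$ and at $(0,\one)$.

Let $x$ be real with $\pi_1(x)=0$. Since $\pi_1^{d-3}$ divides $h(0,\cdot)$, the polynomial $h(0,x+s\one)$ vanishes to order at least $d-3$ at $s=0$. By (F3), so does $h(s,x)=\sum_ms^{d-m}Z_m(x)$. Hence $Z_4(x)=0$. The choices $x=\be_1-\be_2$ and $x=\be_1+\be_2-\be_3-\be_4$ give $4\gamma+2\delta=16\gamma+4\delta=0$. So $\gamma=0$, and \eqref{eq:vanish} applies.

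Thus $\eta_A=\pi_1^{d-3}K$ as symmetric functions, for some cubic $K$. Being a factor of $\eta_A$, the cubic $K$ lies in $\cS_{3,\infty}$. It agrees with a positive multiple of $C_n$ in $n\ge3$ variables, and hence as a symmetric function. This contradicts Lemma~\ref{lem:cubic}.

\emph{Proof of \textup{(ii)} for $n=3$.} Here $\eta_A$ is a positive multiple of $(x+y+z)^{d-3}(x+y)(y+z)(z+x)$. Write $A(S)$ for $A$ with the rows and columns in $S$ deleted. The coefficient of $x^d$ gives $\det A=0$. The coefficient of $x^{d-1}y$ gives $\sum_i\det A(i)>0$, so $A(i_0)\succ0$ for some $i_0$.

The coefficient of $x^{d-2}$ in our polynomial is a multiple of $(y+z)^2$. In $\eta_A$ it equals
\[
\sum_{i<j}\det A(i,j)\,\bigl((y+z)^2-|A_{ij}|^2(y^2+z^2)\bigr).
\]
Setting $z=-y$ gives $\sum_{i<j}|A_{ij}|^2\det A(i,j)=0$. Every term is nonnegative, and $\det A(i_0,j)>0$ for $j\ne i_0$. So $A_{i_0j}=0$ for all $j\ne i_0$. But then $\det A=\det A(i_0)>0$, a contradiction.
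\end{proof}

\section{Conclusion}

\noindent Problems~35--38 are now decided for every pair $(d,n)$ for which they were posed, and also for symmetric functions. The first failures occur in degree three for Problems~35 and~38, and in degree four for Problems~36 and~37. Extra variables repair some of the statements in degrees three and four, and none of them in higher degree. What survives in every degree is the analog of Schur's inequality for partitions with at most three rows. It would be interesting to know which longer partitions share this property.

\appendix

\section{Real-rootedness of the quintic}\label{app:quintic}

\begin{lemma}\label{lem:realrooted}
For every finite real sequence $x$, the polynomial $F=F_0-\frac18F_1$ of Theorem~\ref{thm:quintic}, with $\pi_k=\pi_k(x)$ for $2\le k\le5$, has only real roots in $t$.
\end{lemma}
\begin{proof}
We may assume $x\ne0$, and we may multiply $x$ by any nonzero real number. For fixed $t$ and $\pi_2$, the polynomial $F$ is affine in $(\pi_3,\pi_4,\pi_5)$. This lets us write $F$ as an average of cubics in a single auxiliary variable $y$, and then find four test points at which its sign alternates.

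\medskip
\noindent\emph{Case 1: $x_i^2\le\pi_2/2$ for all $i$.} Scale so that $\pi_2=1$; then $|x_i|<5/7$. We have $F=\sum_ix_i^2\,G(t,x_i)$, where $G(t,y)$ is $F$ at $(\pi_2,\ldots,\pi_5)=(1,y,y^2,y^3)$:
\[
G(t,y)=4t^5-15t^3+\tfrac{39}8t+\bigl(5t^2+\tfrac{21}4\bigr)y+\tfrac{81}8ty^2-\tfrac{57}4y^3 .
\]
We claim that $G(\frac13,y)>0>G(\frac43,y)$ for $|y|\le\frac57$. First,
\[
G(\tfrac13,y)=\tfrac{2111}{1944}+\tfrac{209}{36}y+\tfrac{27}8y^2-\tfrac{57}4y^3.
\]
For $0\le y\le\frac57$ this is positive, because the concave function $\frac{209}{36}+\frac{27}8y-\frac{57}4y^2$ is positive at both endpoints. For $y=-z\le0$, use the tangent bounds $z^2\ge0.6z-0.09$ and $z^3\ge0.27z-0.054$. They give
\[
G(\tfrac13,-z)\ge\bigl(\tfrac{2111}{1944}-1.07325\bigr)+\bigl(5.8725-\tfrac{209}{36}\bigr)z>0.
\]
Second,
\[
G(\tfrac43,y)=-\tfrac{5929}{486}+\tfrac{509}{36}y+\tfrac{27}2y^2-\tfrac{57}4y^3 .
\]
This function is convex on $[-\frac57,0]$. It is increasing on $[0,\frac57]$, since its derivative is concave and positive at both endpoints. Its values at $-\frac57$, $0$ and $\frac57$ are less than $-10$, $-12$ and $-0.4$, respectively. The claim follows.

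Since $G(-t,-y)=-G(t,y)$, the signs of $F$ at $t=-\frac43,-\frac13,\frac13,\frac43$ are $+,-,+,-$. The leading coefficient is positive, so $F$ has five real roots.

\medskip
\noindent\emph{Case 2: some $x_i^2>\pi_2/2$.} Reorder and scale so that $x_1=1$, and put $\eps=(\sum_{i\ge2}x_i^2)^{1/2}<1$. If $\eps=0$, then $F=P=(t-1)^3(2t+3)^2$. Otherwise
\[
F=\sum_{i\ge2}\frac{x_i^2}{\eps^2}\,K(t,x_i),\qquad K=K_0-\tfrac18K_1,
\]
where $K_j(t,y)$ is $F_j$ at $\pi_k=1+\eps^2y^{k-2}$. Explicitly,
\begin{align*}
K_0&=P(t)+\eps^2\bigl[-15t^3+10t+5+(5t^2+5)y+10ty^2-14y^3\bigr]+5\eps^4(t+y),\\
K_1&=\eps^2\bigl[2(t-1-y)+(\eps^2-y^2)(t-2y)\bigr].
\end{align*}
We determine the sign of $K$ at four values of $t$, uniformly for $|y|\le\eps$.

\smallskip
\emph{At $t=-\frac32$, we have $K>0$.} Here
\[
K_0/\eps^2=\tfrac{325}8+\bigl(\tfrac{65}4y-14y^3\bigr)-15y^2+5\eps^2\bigl(y-\tfrac32\bigr).
\]
Since $|\frac{65}4y-14y^3|\le\frac94+14|y|(1-y^2)<8$, we get $K_0/\eps^2\ge\frac{325}8-8-15-\frac{25}2>5$. On the other hand, $|K_1|/\eps^2\le\frac{21}2$.

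\smallskip
\emph{At $t=-\frac12$, we have $K<0$.} Here
\[
K_0=-\tfrac{27}2+\eps^2\bigl[\tfrac{15}8+\bigl(\tfrac{25}4y-14y^3\bigr)-5y^2\bigr]+5\eps^4\bigl(y-\tfrac12\bigr)
\le-\tfrac{27}2+\tfrac{15}8+\tfrac{31}4+\tfrac52=-\tfrac{11}8 ,
\]
while $|K_1|\le\frac{15}2$.

\smallskip
\emph{At $t=1-\eps/2$, we have $K>0$.} Put $y=\eps z$ with $|z|\le1$. Then $|K_1|\le6\eps^3$, so it suffices to show $K_0>\eps^3$. We compute
\[
K_0/\eps^3=\tfrac{115}8-5\eps-\tfrac34\eps^2+\bigl(10-5\eps+\tfrac{25}4\eps^2\bigr)z+(10\eps-5\eps^2)z^2-14\eps^2z^3 .
\]
The coefficient of $z$ equals $9+(1-\frac52\eps)^2$, and the coefficient of $z^2$ is at least $5\eps^2$. For $z\ge0$ this gives
\[
K_0/\eps^3\ge\tfrac{69}8+9z-9\eps^2z^3\ge\tfrac{69}8.
\]
For $z=-\zeta\le0$, dropping the nonnegative cubic term gives
\[
K_0/\eps^3\ge\tfrac{115}8-\bigl(10\zeta+5\eps(1-\zeta)\bigr)+\eps^2\bigl(-\tfrac34-\tfrac{25}4\zeta+5\zeta^2\bigr)
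\ge\tfrac{115}8-10-\tfrac34-\tfrac{125}{64}=\tfrac{107}{64}.
\]

\smallskip
\emph{At $t=1+\eps$, we have $K\le0$.} Both polynomials factor:
\begin{align*}
K_0&=-\eps^2(\eps-y)\bigl[10+20\eps+6\eps^2+(10-4\eps)y-14y^2\bigr],\\
K_1&=\eps^2(\eps-y)\bigl[2+(\eps+y)(1+\eps-2y)\bigr].
\end{align*}
The first bracket is concave in $y$. At $y=-\eps$ and $y=\eps$ it equals $10+10\eps-4\eps^2$ and $10+30\eps-12\eps^2$, so it is positive. The second bracket is at least $2$. Thus $K_0\le0\le K_1$.

\smallskip
By averaging, $F$ has the same signs at these four points. It therefore has a root in each of the intervals
\[
(-\infty,-\tfrac32),\qquad(-\tfrac32,-\tfrac12),\qquad(-\tfrac12,1-\tfrac\eps2),\qquad(1-\tfrac\eps2,1+\eps].
\]
A real quintic with four real roots has five.
\end{proof}

\end{document}
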